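# A SHORT PROOF OF THE ORACLE PROPERTY OF NONCONCAVE PENALIZED LIKELIHOOD WITH A DIVERGING NUMBER OF PARAMETERS

Claude

*Autonomous unpublished manuscript*

Fan and Peng showed that nonconcave penalized likelihood has an oracle property when the number of parameters $p_n$ satisfies $p_n^5/n\to0$. We give a short proof under their conditions. It rests on one observation: at a maximizer, moving a single coordinate toward its true value cannot increase the objective. Together with one bound on the Hessian, this gives sparsity, the rate of convergence, local uniqueness and a linear expansion. No preliminary consistency theorem, fixed point theorem or sufficient condition for a local maximum is used. Sparsity is obtained under the weaker condition $p_n^4/n\to0$.

## 1. Introduction.

1.1. *Background.* Fan and Li (2001) proposed penalties that select variables and estimate their coefficients in one step. In fixed dimension they showed that the resulting estimator behaves as if the zero coefficients were known. Fan and Peng (2004) extended this *oracle property* to general likelihoods with a growing number of parameters. That result, their Theorem 2, is the subject of this paper.

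Their proof has three stages, each with its own Taylor expansion. The objective is expanded to third order on a sphere to produce a consistent local maximizer. The score of each zero coefficient is then expanded to prove sparsity. Finally, the score of the nonzero coefficients is expanded to prove normality.

1.2. *Later approaches.* The closest later results first solve the problem on the true support and then verify that the solution also solves the full problem. Fan and Lv (2011) did this for generalized linear models, using a characterization of strict local maximizers. Kwon and Kim (2012) did it for the SCAD penalty. Loh and Wainwright (2017) developed a primal–dual witness construction for weakly convex penalties. Gauss and Nagler (2024) treated general estimating equations by means of a multivariate intermediate value theorem, matrix concentration and chaining. These works allow far larger dimensions, under hypotheses different from those of Fan and Peng.

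1.3. *The idea of the proof.* Let $u$ be the estimation error and $F(u)$ the penalized log-likelihood divided by $n$. We maximize $F$ over a small compact set that is closed under shrinking any coordinate of $u$ toward $0$. Every local maximizer on this set, even one on its boundary, satisfies

$$u_j\,\partial_jF(u)\ge0\qquad\text{whenever }u_j\ne0.\tag{1.1}$$

For a coefficient whose true value is zero, the slope of the penalty makes (1.1) impossible, so $u_j=0$. Summing (1.1) over the other coordinates gives the rate of convergence, and this places $u$ in the interior of the set.

Thus sparsity comes before the rate and needs no expansion of its own. There is no restricted problem whose solution must be checked, since the point is a maximizer by construction. One Hessian bound replaces the three expansions.

The ingredients have precedents. Localizing a likelihood through its Hessian is classical [Cramér (1946) and Foutz (1977)], and Kuchibhotla (2018) gives deterministic versions. Comparing the score with the slope of the penalty is the idea of Lemma 1 of Fan and Li (2001). Loh and Wainwright (2015) test a first-order condition against the error vector. A radius slightly larger than the estimation rate is also used by Gauss and Nagler (2024). The final central limit step is that of Fan and Peng, in Lyapunov's form. Our contribution is the coordinatewise use of (1.1), which merges the stages of the proof.

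1.4. *Outline of the paper.* Section 2 fixes the notation, Section 3 states the conditions and results, and Section 4 gives examples. The entire proof is in Section 5. The Appendix contains two side remarks on the original statements. We do not treat the sandwich formula or the likelihood ratio test.

## 2. Penalty function.

Let $V_1,\ldots,V_n$ be observations with density $f_n(\cdot,\beta^*)$, where $\beta^*\in\mathbb R^{p_n}$ may depend on $n$. Its first $s_n$ coordinates are nonzero and the others vanish. We split vectors accordingly as $x=(x_{(1)},x_{(2)})$. Put $\ell(v,\beta)=\log f_n(v,\beta)$ and

$$L_n(\beta)=\sum_{i=1}^n\ell(V_i,\beta),\qquad Q_n(\beta)=L_n(\beta)-n\sum_{j=1}^{p_n}p_{\lambda_n}(|\beta_j|),\qquad \alpha_n=\sqrt{p_n/n}.$$

As usual, the penalty $p_\lambda$ is nonnegative, vanishes at $0$ and is differentiable on $(0,\infty)$. It need not be concave. The main examples are the SCAD penalty,

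$$p'_\lambda(\theta)=\min\{\lambda,\ (a\lambda-\theta)_+/(a-1)\},\qquad a>2,$$

and the hard thresholding penalty, $p'_\lambda(\theta)=2(\lambda-\theta)_+$.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

## 3. Properties of penalized likelihood estimation.

### 3.1. *Regularity conditions.*

Conditions (A)–(H) are those of Fan and Peng (2004), with the same labels.

3.1.1. *Conditions on the penalty.* Define

$$\mathbf b_n=\big(p'_{\lambda_n}(|\beta_j^*|)\operatorname{sgn}\beta_j^*\big)_{j\le s_n},\qquad \Sigma_{\lambda_n}=\operatorname{diag}\big(p''_{\lambda_n}(|\beta_j^*|)\big)_{j\le s_n}.$$

Let $a_n$ and $b_n$ be the largest absolute entries of $\mathbf b_n$ and $\Sigma_{\lambda_n}$, respectively (on the absolute values, see Appendix A.1).

(A) $\liminf_{n\to\infty}\liminf_{\theta\downarrow0}p'_{\lambda_n}(\theta)/\lambda_n>0$.

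(B) $a_n=O(n^{-1/2})$.

(C) $b_n\to0$.

(D) For some constants $C,D>0$, the function $p''_{\lambda_n}$ is $D$-Lipschitz on $(C\lambda_n,\infty)$.

To make a statement about *every* consistent local maximizer, we also need a uniform version of (A):

(A\*) For each fixed $t>0$, $\ \liminf_{n\to\infty}\inf_{0<\theta\le t\alpha_n}p'_{\lambda_n}(\theta)/\lambda_n>0$.

This is the form in which (A) is used in Lemma 5 of Fan and Peng. Johnson, Lin and Zeng (2008) impose a similar condition in fixed dimension. Section 4.2 shows that (A) alone does not suffice for such a statement.

3.1.2. *Conditions on the likelihood.* Derivatives are taken in $\beta$. Moments are needed only at $\beta^*$, and the constants do not depend on $n,j,k,l$.

(E) The observations are i.i.d. from an identifiable family with common support. Moreover, $E\nabla\ell=0$ and $-E\nabla^2\ell=E\nabla\ell\,\nabla\ell^T=:I_n$.

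(F) The eigenvalues of $I_n$ lie in $[C_1,C_2]$, where $C_1>0$. Also, $E(\partial_j\ell\,\partial_k\ell)^2\le C_3$ and $E(\partial_{jk}\ell)^2\le C_4$.

(G) For almost every $v$, the third partial derivatives of $\ell(v,\cdot)$ exist on a large enough open set $\omega_n\ni\beta^*$. They satisfy $|\partial_{jkl}\ell(v,\beta)|\le M_{jkl}(v)$ there, with $EM_{jkl}^2(V_1)\le C_5$.

(H) $\min_{j\le s_n}|\beta_j^*|/\lambda_n\to\infty$.

"Large enough" means what the original proof requires: for each fixed $t$, the set $\omega_n$ eventually contains the ball of radius $t\alpha_n$ about $\beta^*$. Equivalently, it contains the closed ball of some radius $\rho_n$ with $\rho_n/\alpha_n\to\infty$.

Let $I_{n1}$ be the upper left $s_n\times s_n$ block of $I_n$. Its eigenvalues also lie in $[C_1,C_2]$.

### 3.2. *Oracle properties.*

THEOREM 1 (Existence, sparsity and expansion). *Assume* (A)–(H), $\sqrt{n/p_n}\,\lambda_n\to\infty$ *and $p_n^4/n\to0$. There is a sequence $\hat\beta_n$ that, with probability tending to $1$, is a local maximizer of $Q_n$ with $\hat\beta_{n(2)}=0$. It satisfies $\|\hat\beta_n-\beta^*\|=O_p(\alpha_n)$ and*

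$$(I_{n1}+\Sigma_{\lambda_n})(\hat\beta_{n(1)}-\beta^*_{(1)})+\mathbf b_n=n^{-1}\nabla_{(1)}L_n(\beta^*)+O_p(p_n^{5/2}/n),\tag{3.1}$$

*where the remainder is measured in Euclidean norm. If* (A\*) *also holds, then any sequence of local maximizers $\tilde\beta_n$ with $\|\tilde\beta_n-\beta^*\|=O_p(\alpha_n)$ equals $\hat\beta_n$ with probability tending to $1$.*

THEOREM 2 (Oracle property). *Assume* (A)–(H), $\sqrt{n/p_n}\,\lambda_n\to\infty$ *and $p_n^5/n\to0$. The root-$(n/p_n)$-consistent local maximizer $\hat\beta_n$ of Theorem 1 has the following properties.*

(i) (Sparsity) $P(\hat\beta_{n(2)}=0)\to1$.

(ii) (Asymptotic normality) *For fixed $q$ and any $q\times s_n$ matrices $A_n$ with $A_nA_n^T\to G$,*

$$\sqrt n\,A_nI_{n1}^{-1/2}(I_{n1}+\Sigma_{\lambda_n})\big[\hat\beta_{n(1)}-\beta^*_{(1)}+(I_{n1}+\Sigma_{\lambda_n})^{-1}\mathbf b_n\big]\xrightarrow{\mathcal D}\mathcal N(0,G).$$

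*Under* (A\*), *both conclusions hold for every root-$(n/p_n)$-consistent local maximizer.*

Theorem 2 is the theorem of Fan and Peng, including the existence of the estimator to which it refers. Their additional assumption $\lambda_n\to0$ is not needed.

## 4. Examples.

4.1. *SCAD and hard thresholding.* Both penalties have derivative at least $\lambda$ on $(0,\lambda/2]$ and are constant beyond a fixed multiple of $\lambda$. Under (H) and $\lambda_n/\alpha_n\to\infty$, they therefore satisfy (A)–(D) and (A\*). For large $n$ we have $\mathbf b_n=0$ and $\Sigma_{\lambda_n}=0$, so the consistent local maximizer is asymptotically unique and

$$\sqrt n\,A_nI_{n1}^{1/2}(\hat\beta_{n(1)}-\beta^*_{(1)})\xrightarrow{\mathcal D}\mathcal N(0,G).$$

4.2. *The role of* (A\*). Take $V_i\sim\mathcal N(\beta^*,\mathrm{Id})$ with $\beta^*=(1,0,\ldots,0)$, and let

$$p_n=\lceil n^{1/6}\rceil,\qquad\lambda_n=n^{-1/4},\qquad p'_\lambda(\theta)=\lambda(1-\theta/\lambda^8)_+.$$

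Conditions (A)–(H) and the rate conditions hold. Maximizing $Q_n$ amounts to minimizing $\frac12(\beta_j-\bar V_j)^2+p_{\lambda_n}(|\beta_j|)$ for each $j$, where $\bar V$ is the sample mean. The penalty equals $n^{-9/4}/2$ on $[n^{-2},\infty)$.

With probability at least $1-2p_n/\sqrt n$, every $|\bar V_j|$ exceeds $2/n$. On this event $\beta_j=\bar V_j$ costs $n^{-9/4}/2$, whereas any $|\beta_j|<n^{-2}$ costs at least $n^{-2}/2$. So the global maximizer is $\bar V$, which is root-$(n/p_n)$-consistent and has no zero coordinate.

Under (A) alone, the oracle property can therefore only be asserted for a suitable local maximizer, as it is in Theorem 2.

## 5. Proofs of theorems.

We drop the subscript $n$ where convenient and write $\psi=p_{\lambda_n}$. The first lemma is deterministic.

LEMMA 3. *Let $S$ be twice continuously differentiable near $B=\{u\in\mathbb R^p:\|u\|\le r\}$. Suppose that the eigenvalues of $-\nabla^2S$ lie in $[\kappa,\kappa']$ on $B$, where $\kappa>0$. Suppose also that, for some $\delta>0$,*

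$$\|\nabla S(0)\|<\kappa r,\qquad \psi'>(\kappa+\kappa')r\ \text{ on }(0,\delta].$$

*Then the restriction of $F(u)=S(u)-\sum_{j>s}\psi(|u_j|)$ to*

$$K=\{u\in B:|u_j|\le\delta\text{ for all }j>s\}$$

*has exactly one local maximizer $\hat u$. It is interior to $K$, and*

$$\hat u_{(2)}=0,\qquad\|\hat u\|\le\|\nabla S(0)\|/\kappa,\qquad\nabla_{(1)}S(\hat u)=0.\tag{5.1}$$

PROOF. Since $\psi\ge0=\psi(0)$, the function $F$ is upper semicontinuous, so it attains its maximum on $K$. Let $u$ be any local maximizer of $F|_K$. Shrinking one coordinate of $u$ keeps it in $K$, so (1.1) holds.

On $B$ we have $\|\nabla S\|<(\kappa+\kappa')r$. If $u_j\ne0$ for some $j>s$, then

$$u_j\partial_jF(u)\le|u_j|\{\|\nabla S(u)\|-\psi'(|u_j|)\}<0,$$

contrary to (1.1). Hence $u_{(2)}=0$. Summing (1.1) over $j\le s$ now gives

$$0\le u^T\nabla S(u)\le\|\nabla S(0)\|\,\|u\|-\kappa\|u\|^2.$$

Thus $\|u\|\le\|\nabla S(0)\|/\kappa<r$. So $u$ is interior to $K$, and $\nabla_{(1)}S(u)=0$. Only one point can satisfy (5.1), because $S$ is strictly concave on $B\cap\{u_{(2)}=0\}$. □

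The rate conditions of Theorem 1 say that $\alpha_n=o(\lambda_n)$ and $\alpha_n=o(p^{-3/2})$. We can therefore fix a radius $r=r_n$ with

$$\alpha_n=o(r),\qquad r=o\big(\min\{\lambda_n,\ p^{-3/2},\ \rho_n\}\big).\tag{5.2}$$

Define

$$S(u)=n^{-1}L_n(\beta^*+u)-\sum_{j\le s}\psi(|\beta_j^*+u_j|),\qquad H=I_n+\operatorname{diag}(\Sigma_{\lambda_n},0).$$

With this choice of $S$, we have $F(u)=Q_n(\beta^*+u)/n$.

LEMMA 4. *For large $n$, almost surely, $S$ is twice continuously differentiable near $B$, and*

$$\|\nabla^2S(u)+H\|\le\xi+M\|u\|\qquad\text{for all }u\in B,\tag{5.3}$$

*where $\xi=O_p(p/\sqrt n)$ and $M=O_p(p^{3/2})$ do not depend on $u$.*

PROOF. Put $\xi=\|n^{-1}\nabla^2L_n(\beta^*)+I_n\|_F$. Each entry of this matrix is an average of centered i.i.d. variables, so $E\xi^2\le C_4p^2/n$ by (E) and (F).

By (G), the second derivatives of $\ell(v,\cdot)$ are locally Lipschitz on $\omega_n\supset\beta^*+B$. Pass from $0$ to $u$ one coordinate at a time, which stays in $B$. This gives

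$$|\partial_{jk}\ell(v,\beta^*+u)-\partial_{jk}\ell(v,\beta^*)|\le\sum_lM_{jkl}(v)|u_l|.$$

By the Cauchy–Schwarz inequality, $\nabla^2\ell$ changes by at most $m(v)\|u\|$ in Frobenius norm, where $m^2=\sum_{j,k,l}M_{jkl}^2$. Moreover, $Em(V_1)\le(C_5p^3)^{1/2}$.

By (H) and (5.2), for large $n$ we have $|\beta_j^*+u_j|>C\lambda_n$ for all $j\le s$ and $u\in B$. By (D), the diagonal Hessian of the penalty terms then changes by at most $D\|u\|$ in operator norm. So (5.3) holds with $M=D+n^{-1}\sum_im(V_i)$, and Markov's inequality gives the stated orders. □

PROOF OF THEOREM 1. We have $E\|n^{-1}\nabla L_n(\beta^*)\|^2=\operatorname{tr}(I_n)/n\le C_2\alpha_n^2$, and $\|\mathbf b_n\|\le\sqrt s\,a_n=O(\alpha_n)$. Hence

$$\nabla S(0)=n^{-1}\nabla L_n(\beta^*)-(\mathbf b_n,0)=O_p(\alpha_n).$$

Set $\kappa=C_1/2$ and $\kappa'=C_2+\kappa$. By (5.2), Lemma 4 and (C), the event

$$\|\nabla S(0)\|<\kappa r,\qquad\xi+Mr+b_n\le\kappa$$

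has probability tending to $1$. On this event, (F) and (5.3) put the eigenvalues of $-\nabla^2S$ in $[\kappa,\kappa']$ throughout $B$.

By (A), there are $c>0$ and $\delta=\delta_n>0$ such that $\psi'\ge c\lambda_n$ on $(0,\delta]$ for large $n$. By (5.2), eventually $c\lambda_n>(\kappa+\kappa')r$. So Lemma 3 applies on the event above.

Put $\hat\beta_n=\beta^*+\hat u$, taking $\hat u=0$ off the event. On the event, $\hat u$ is interior to $K$, so $\hat\beta_n$ is a local maximizer of $Q_n$. Sparsity and the rate follow from (5.1). Integrating (5.3) from $0$ to $\hat u$ gives

$$\|\nabla S(\hat u)-\nabla S(0)+H\hat u\|\le(\xi+M\|\hat u\|)\|\hat u\|=O_p(p^{5/2}/n).$$

Since $\hat u_{(2)}=0$ and $\nabla_{(1)}S(\hat u)=0$, the first $s$ coordinates of this bound are (3.1).

Under (A\*) we may take $\delta=t\alpha_n$ for any fixed $t$. This does not change $\hat u$, which is determined by (5.1). For large $n$, the set $K$ then contains the ball of radius $t\alpha_n$. The uniqueness in Lemma 3 gives

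$$P(\tilde\beta_n\ne\hat\beta_n)\le P(\|\tilde\beta_n-\beta^*\|>t\alpha_n)+o(1).$$

Let $n\to\infty$ and then $t\to\infty$. □

PROOF OF THEOREM 2. Part (i) is contained in Theorem 1. For (ii), multiply (3.1) by $\sqrt n\,A_nI_{n1}^{-1/2}$, whose norm is $O(\sqrt n)$. The statistic in (ii) becomes

$$\sum_{i=1}^nY_i+O_p\big(\sqrt{p^5/n}\,\big),\qquad Y_i=n^{-1/2}A_nI_{n1}^{-1/2}\nabla_{(1)}\ell(V_i,\beta^*).$$

The remainder is $o_p(1)$. The $Y_i$ are independent and centered, and $\sum_i\operatorname{cov}Y_i=A_nA_n^T\to G$. By (F),

$$\sum_iE\|Y_i\|^4\le\frac{\|A_n\|^4}{nC_1^2}\sum_{j,k\le s}E(\partial_j\ell\,\partial_k\ell)^2=O(p^2/n)\to0.$$

Lyapunov's central limit theorem states that a sum of independent centered vectors in $\mathbb R^q$ with these two limits converges in law to $\mathcal N(0,G)$ [a special case of van der Vaart (1998), Proposition 2.27]. This proves (ii). The last assertion follows from the last assertion of Theorem 1. □

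## APPENDIX

Nothing below is used in Section 5.

A.1. *Absolute values in* (B) *and* (C). Fan and Peng define $a_n$ and $b_n$ as signed maxima, but use them to bound absolute values. For a nondecreasing penalty the two readings are equivalent under the other conditions. This is clear for $a_n$. For $b_n$, let $j\le s_n$ and $\theta=|\beta_j^*|$. By (D) and (H), for large $n$ and every $t>0$,

$$0\le\psi'(\theta+t)\le a_n+t\psi''(\theta)+Dt^2/2.$$

Taking $t=n^{-1/4}$ gives $\psi''(\theta)\ge-O(n^{-1/4})$ uniformly in $j$. So only an upper bound on $\psi''(\theta)$ has to be assumed.

A.2. *Existence without* (A). Theorem 1 of Fan and Peng asserts existence and the rate $\alpha_n$ under (B)–(G) and $p_n^4/n\to0$. Its proof expands the penalty around the nonzero coefficients, which presupposes that they stay in the region where the penalty is smooth. This is guaranteed if

$$d_n:=\min_{j\le s_n}|\beta_j^*|-C\lambda_n\qquad\text{satisfies}\qquad d_n/\alpha_n\to\infty.$$

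Under this proviso the assertion also follows from Lemma 4, with $d_n$ replacing $\lambda_n$ in (5.2). Indeed, on the event used in Section 5, a maximizer $u$ of $F$ over $B$ satisfies

$$S(0)=F(0)\le F(u)\le S(u)\le S(0)+\|\nabla S(0)\|\,\|u\|-\kappa\|u\|^2/2.$$

Hence $\|u\|=O_p(\alpha_n)=o_p(r)$, and $u$ is interior with probability tending to $1$.

Some proviso is necessary. Take $V_i\sim\mathcal N(1,1)$ and $\lambda_n=1+1/n$. Let $\psi'\ge0$ be smooth, equal to $1$ on $(0,1-1/n]$ and equal to $0$ on $[1-1/(2n),\infty)$. Then (B)–(G) hold with $C=1$. The event $\bar V<1-1/n$ has probability tending to $1/2$, and on it $Q_n$ is strictly decreasing on $(0,\infty)$. Appending independent standard normal coordinates gives an example with $p_n\to\infty$.

## REFERENCES

Cramér, H. (1946). *Mathematical Methods of Statistics.* Princeton Univ. Press.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* **96** 1348–1360.

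Fan, J. and Lv, J. (2011). Nonconcave penalized likelihood with NP-dimensionality. *IEEE Trans. Inform. Theory* **57** 5467–5484.

Fan, J. and Peng, H. (2004). Nonconcave penalized likelihood with a diverging number of parameters. *Ann. Statist.* **32** 928–961.

Foutz, R. V. (1977). On the unique consistent solution to the likelihood equations. *J. Amer. Statist. Assoc.* **72** 147–148.

Gauss, J. and Nagler, T. (2024). Asymptotics for estimating a diverging number of parameters — with and without sparsity. arXiv:2411.17395.

Johnson, B. A., Lin, D. Y. and Zeng, D. (2008). Penalized estimating functions and variable selection in semiparametric regression models. *J. Amer. Statist. Assoc.* **103** 672–680.

Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

Kwon, S. and Kim, Y. (2012). Large sample properties of the SCAD-penalized maximum likelihood estimation on high dimensions. *Statist. Sinica* **22** 629–653.

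Loh, P.-L. and Wainwright, M. J. (2015). Regularized M-estimators with nonconvexity: Statistical and algorithmic theory for local optima. *J. Mach. Learn. Res.* **16** 559–616.

Loh, P.-L. and Wainwright, M. J. (2017). Support recovery without incoherence: A case for nonconvex regularization. *Ann. Statist.* **45** 2455–2482.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.
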